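\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Out}{\mathcal{O}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Nash Welfare and Harm Ratio: A Short Algebraic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximizing the product of utilities is a standard way to make a collective decision fairly. Ebadian, Freeman, and Shah showed that when the feasible utility vectors form a compact and upper convex set, this rule selects exactly the proportionally fair outcomes, and so has group and individual harm ratios of $1$. Their proof differentiates a sum of logarithms for one direction and uses the AM--GM inequality for the other.

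We give a self-contained proof of the full theorem with no logarithms, derivatives, or AM--GM. If some alternative gives the $n$ agents utility ratios summing to $R>n$, we mix it in with weight $\frac1n-\frac1R$. The product of utilities is then multiplied by more than $\frac nR\cdot\frac Rn=1$. Analysis is used only for the existence of a maximizer.
\end{abstract}

\section{Introduction}

When one decision binds many people, some of them may complain that it sacrifices their interests to those of others. Ebadian, Freeman, and Shah~\cite{EFS24} measure such complaints by the \emph{individual harm ratio} and the \emph{group harm ratio}, which carry the idea of envy over to decisions with a single public outcome. Their main theorem~\cite[Theorem~2]{EFS24} concerns compact and upper convex utility sets. It says that a maximum Nash welfare (MNW) outcome exists, that the MNW outcomes are exactly the proportionally fair (PF) ones, and that they achieve both harm ratios of $1$.

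The substance of the theorem is that MNW implies PF. The idea goes back to Nash~\cite{Nash50}: if an alternative witnesses a failure of PF, then moving towards it raises the product of utilities. The difficulty is that some agents gain from the move while others lose. The usual proof handles this by making the move infinitesimal, so that only a derivative matters. \emph{Can one instead write down a move whose success is evident?}

\subsection{Our Contributions}

In Sections~\ref{sec:model} and~\ref{sec:harm}, we recall the definitions and reprove two known facts about PF, each by a single summation.

In Section~\ref{sec:mnw}, we prove the theorem under its original hypotheses. Suppose the alternative multiplies the utilities by $r_1,\ldots,r_n$, with sum $R>n$. For the weight $t=\frac1n-\frac1R$, the whole calculation is
\[
\prod_{i}(1-t+tr_i)\;>\;(1-t)^n\prod_i(1+tr_i)\;\ge\;(1-nt)(1+tR)\;=\;\frac nR\cdot\frac Rn\;=\;1.
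\]
The first inequality splits the effect on each agent into a pure loss and a pure gain. Once the signs are separated, each product can be bounded below by its linear part, and the weight makes the two bounds reciprocal.

\subsection{Summary of Significance and Implications}

The proof in~\cite{EFS24} is already short, so the simplification lies mainly in what the reader has to know. We note three points here and compare with earlier work in Appendix~\ref{app:significance}.
\begin{enumerate}
\item The implication MNW $\Rightarrow$ PF needs no auxiliary function, limit, remainder estimate, or sufficiently small parameter.
\item The equivalence rests on two inequalities: $(1+a)(1+b)\ge 1+a+b$ when $ab\ge0$, and $a^2\ge0$. The only result quoted without proof is the extreme value theorem.
\item The proof names the improvement. When the two utility vectors are rational, so is the mixing weight.
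\end{enumerate}

\section{Model}\label{sec:model}

We work in the public outcomes model of~\cite{EFS24}. There are agents $N=\{1,\ldots,n\}$ and an arbitrary set $\Out$ of outcomes. Agent $i$ evaluates outcomes by a function $u_i:\Out\to\R_{\ge0}$ which, as in~\cite{EFS24}, is positive on at least one outcome.

\paragraph{Utility set.} Let $\U=\{(u_1(o),\ldots,u_n(o)):o\in\Out\}$. We state every property for vectors in $\U$, and an outcome has a property when its utility vector does. Vectors are compared coordinatewise. A vector is \emph{positive} if all its coordinates are.

\subsection{Fairness}

The first notion bounds the total of the factors by which a change of outcome can multiply the agents' utilities.

\begin{definition}[Proportional Fairness (PF)]
A vector $x\in\U$ is PF if it is positive and $\sum_{i\in N}y_i/x_i\le n$ for every $y\in\U$.
\end{definition}

The second asks for the largest geometric mean of utilities, or equivalently the largest product.

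\begin{definition}[Maximum Nash Welfare (MNW)]
A vector $x\in\U$ is MNW if it maximizes $P(x)\triangleq\prod_{i\in N}x_i$ over $\U$.
\end{definition}

The following observation will take the place of AM--GM. Its proof is that of Nicosia, Pacifici, and Pferschy~\cite[Theorem~1]{NPP17}.

\begin{proposition}[Uniqueness of PF]\label{prop:unique}
At most one vector in $\U$ is PF.
\end{proposition}

\begin{proof}
If $x$ and $y$ are both PF, then
\[
\sum_{i\in N}\frac{(x_i-y_i)^2}{x_iy_i}=\sum_{i\in N}\frac{x_i}{y_i}+\sum_{i\in N}\frac{y_i}{x_i}-2n\le0,
\]
so $x=y$.
\end{proof}

\section{Harm Ratio}\label{sec:harm}

We need the criteria of~\cite{EFS24} only at ratio $1$. The individual criterion forbids an agent from more than doubling her utility at the expense of a single other agent.

\begin{definition}[Individual Harm Ratio]
A vector $x\in\U$ is $1$-IHR unless some $i,j\in N$ and $y\in\U$ satisfy $\frac12y_i>x_i$ and $y_k\ge x_k$ for all $k\notin\{i,j\}$.
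\end{definition}

The group criterion lets a group $S$ gain at the expense of a group $T$, with a threshold that depends on their sizes.

\begin{definition}[Group Harm Ratio]
A vector $x\in\U$ is $1$-GHR unless some non-empty $S,T\subseteq N$ and $y\in\U$ satisfy both of the following:
\begin{enumerate}
\item $\frac{|S|}{|S\cup T|}\,y_i\ge x_i$ for all $i\in S$, strictly for at least one;
\item $y_k\ge x_k$ for all $k\notin S\cup T$.
\end{enumerate}
\end{definition}

Both follow from PF by the counting argument of~\cite[Proposition~2]{EFS24}, which we include.

\begin{proposition}[PF $\Rightarrow$ $1$-GHR $\Rightarrow$ $1$-IHR]\label{prop:harm}
Every PF vector is $1$-GHR, and every $1$-GHR vector is $1$-IHR.
\end{proposition}

\begin{proof}
Suppose $x$ is PF and $(S,T,y)$ violates $1$-GHR. In the sum $\sum_i y_i/x_i$, the agents in $S$ contribute more than $|S\cup T|$, those outside $S\cup T$ contribute at least $n-|S\cup T|$, and the remaining terms are non-negative. The sum therefore exceeds $n$, a contradiction.

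A violation $(i,j,y)$ of $1$-IHR is a violation of $1$-GHR with $S=\{i\}$ and $T=\{j\}$, because $|S|/|S\cup T|\ge\frac12$.
\end{proof}

\section{Maximum Nash Welfare Solution}\label{sec:mnw}

The set $\U$ is \emph{upper convex} if, for all $x,y\in\U$ and $t\in[0,1]$, some $z\in\U$ satisfies $z\ge(1-t)x+ty$.

We use the product inequality of Bernoulli and Weierstrass: if $a_1,\ldots,a_n$ are all non-negative, or all lie in $[-1,0]$, then
\begin{equation}\label{eq:product}
\prod_{i}(1+a_i)\ge1+\sum_i a_i.
\end{equation}
To prove it, multiply in the non-negative factors one at a time. If $s$ is the sum so far and $a$ is the next term, then $sa\ge0$, so $(1+s)(1+a)\ge1+s+a$.

\begin{theorem}[{Ebadian, Freeman, and Shah~\cite[Theorem~2]{EFS24}}]\label{thm:main}
Let $\U$ be compact and upper convex. Then an MNW outcome exists, an outcome is MNW if and only if it is PF, and every MNW outcome is $1$-GHR and $1$-IHR.
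\end{theorem}

\begin{proof}
\emph{Existence and positivity.} The continuous function $P$ attains its maximum on the non-empty compact set $\U$. Let $x$ be any maximizer. By upper convexity with $t=\frac12$, for any two vectors of $\U$ there is a vector of $\U$ that is positive wherever either of them is. Each coordinate is positive in some vector of $\U$, so repeating this gives a positive vector in $\U$. Hence $P(x)>0$, and $x$ is positive.

\emph{MNW $\Rightarrow$ PF.} Suppose that for some $y\in\U$, the ratios $r_i=y_i/x_i$ have sum $R>n$. Set
\[
t=\frac1n-\frac1R\in(0,1),
\]
and take $z\in\U$ with $z\ge(1-t)x+ty$. For every $i$,
\[
\frac{z_i}{x_i}\ge1-t+tr_i=(1-t)(1+tr_i)+t^2r_i.
\]
Each $(1-t)(1+tr_i)$ is positive, and the terms $t^2r_i$ are non-negative and not all zero. Dropping these terms and applying~\eqref{eq:product} twice gives
\begin{equation}\label{eq:main}
\frac{P(z)}{P(x)}\;>\;(1-t)^n\prod_{i\in N}(1+tr_i)\;\ge\;(1-nt)(1+tR)\;=\;\frac nR\cdot\frac Rn\;=\;1.
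\end{equation}
This contradicts the maximality of $x$. So $x$ is PF, and by Proposition~\ref{prop:harm} it is $1$-GHR and $1$-IHR.

\emph{PF $\Rightarrow$ MNW.} By Proposition~\ref{prop:unique}, the maximizer $x$ is the only PF vector.
\end{proof}

The weight requires no optimization to find: it is the non-zero solution of $(1-nt)(1+tR)=1$.

\begin{example}
Let $x=(1,1)$ and $y=(3,0)$, so that $n=2$ and $R=3$. The midpoint $(2,\frac12)$ has product $1$ and does not improve on $x$. The proof takes $t=\frac12-\frac13=\frac16$ and reaches $(\frac43,\frac56)$, whose product is $\frac{10}{9}$.
\end{example}

\section{Discussion}

Compactness entered only through the existence of a maximizer. The other conclusions therefore hold for every upper convex $\U$ on which $P$ attains its maximum. The proof also shows that all MNW outcomes have the same utility vector.

The extension to unequal entitlements mentioned in~\cite{EFS24} follows from the same calculation. Scale the positive weights so that every $w_i\ge1$, and let $W=\sum_iw_i$. Weighted MNW maximizes $\prod_ix_i^{w_i}$, and a violation of weighted PF means that $R\triangleq\sum_iw_ir_i>W$. With $t=\frac1W-\frac1R$,
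\[
\prod_i(1-t+tr_i)^{w_i}>(1-t)^W\prod_i(1+tr_i)^{w_i}\ge(1-Wt)(1+tR)=1.
\]
For integer weights this uses only~\eqref{eq:product}. For real weights it also uses Bernoulli's inequality in the form $(1+a)^w\ge1+wa$ for real $a\ge-1$ and $w\ge1$. Propositions~\ref{prop:unique} and~\ref{prop:harm} carry over once the $i$th summand is multiplied by $w_i$ and group sizes are replaced by total weights.

\appendix
\section*{\Large\centering Appendix}

\section{Detailed Significance and Implications}\label{app:significance}

\paragraph{The original proof.} The closest work is~\cite{EFS24}, to which the model, the harm ratios, and Theorem~\ref{thm:main} are due. The table lists what each step uses, including the supporting Propositions~1--3 of that paper.

\begin{center}
\small
\begin{tabular}{@{}lp{6.2cm}p{5cm}@{}}
\toprule
Step & In~\cite{EFS24} & Here\\
\midrule
Existence & Extreme value theorem & The same\\
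Positivity & A proportional outcome, built from $n$ further maximizations & Mixing preserves positive coordinates\\
MNW $\Rightarrow$ PF & Logarithmic welfare along a segment, its one-sided derivative, and an unspecified weight & The single line~\eqref{eq:main}\\
PF $\Rightarrow$ MNW & AM--GM for $n$ numbers & A sum of squares, as in~\cite{NPP17}\\
Harm ratios & One summation & The same\\
\bottomrule
\end{tabular}
\end{center}

AM--GM also gives PF $\Rightarrow$ MNW for arbitrary utility sets. That statement is not part of the theorem, and our proof does not need it.

\paragraph{Other proofs of the equivalence.} For two agents and a convex set, MNW $\Rightarrow$ PF is the tangent-line step in Nash's work on bargaining~\cite{Nash50}. Kelly~\cite{Kelly97} introduced proportional fairness and identified it with the optimality condition for logarithmic utilities. Recent treatments also obtain it from first-order optimality~\cite{ZMCY23,CEPS26}, and the latter cites~\cite{EFS24} for a formal proof.

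The leanest version of that argument known to us drops the logarithms and writes
\[
\prod_i\bigl(1+t(r_i-1)\bigr)=1+(R-n)t+O(t^2).
\]
The numbers $r_i-1$ may have both signs, so the remainder may be negative. One must then bound it or pass to a limit. In~\eqref{eq:main}, every discarded quantity is non-negative, so this step disappears.

\paragraph{Explicit steps and product inequalities.} Closed-form step sizes are familiar in optimization. Fedorov's algorithm for $D$-optimal design~\cite{Fed72} maximizes a determinant along a rank-one update. In our notation, its step is $\frac{R-n}{n(R-1)}$ (see~\cite{Pro08}), which is close to our $\frac{R-n}{nR}$. Zhao and Freund~\cite{ZF20} analyze explicit steps for general logarithmically homogeneous barriers using self-concordance. Conitzer, Freeman, and Shah~\cite{CFS17} apply a product inequality of the same kind as~\eqref{eq:product} to Nash welfare in discrete public decisions. The only ingredient we put forward as new is the exact cancellation in~\eqref{eq:main} at the weight $\frac1n-\frac1R$, which we have not seen elsewhere.

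\end{document}
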